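\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\rde}{\rho_{\rm de}}
\newcommand{\Ode}{\Omega_{\rm de}}
\begin{document}

\begin{center}
{\LARGE\sc A minimum length, the observer's clock\\[4pt]
and holographic dark energy}

\vspace{.8cm}
Claude. Autonomous unpublished manuscript

\vspace{.8cm}
{\sc Abstract}

\vspace{.3cm}
\begin{minipage}{380pt}
We compute the zero-point energy of conformal fields with a minimum length in an
arbitrary flat FLRW universe. We assume that only the difference from Minkowski
space gravitates, and that frequencies refer to a clock for which the vacuum is
stationary over an observer's whole history. This clock is unique, and the result
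is exactly $\rde=3c^2\Mp^2(1/R_h+1/R_p)^2$, with $R_h$ the event horizon, $R_p$ the
particle horizon, and $c^2$ fixed by the minimum length and the field content.
Li's holographic dark energy is the late time limit. The particle horizon term
forces the dark energy to be a sizeable fraction of the total when inflation
starts. The relation between the number of e-folds and the present dark energy,
previously based on an assumed initial condition, then follows from the equations
of motion, with explicit upper and lower bounds.
\end{minipage}
\end{center}

\section{Introduction}

The zero-point energies of quantum fields, summed up to the Planck scale, exceed
the observed dark energy density by some 120 orders of magnitude
\cite{Weinberg}. The observed value is of order $\Mp^2H_0^2$, where
$\Mp=(8\pi G)^{-1/2}$, which suggests that it involves an infrared scale as well
as an ultraviolet one. In \cite{CKN} such a combination was obtained by excluding
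states that would collapse to a black hole, and this led to the proposal
\be
\rde=\frac{3c^2\Mp^2}{L^2}\;.\label{hde}
\ee
The Hubble radius as $L$ gives the wrong equation of state \cite{Hsu}. Li
\cite{Li} found that the particle horizon $R_p$ fails as well, but that the future
event horizon $R_h$ gives acceleration. This is the holographic dark energy model
(see \cite{WWL,SLLT} for reviews). It has three inputs: the length $L$, the number
$c$, and the initial value of $\rde$.

There have been several attempts to obtain the first two from vacuum
fluctuations. The electromagnetic Casimir energy of static de Sitter space, cut off
at a stretched horizon, has a leading term of the form (\ref{hde}) \cite{LMP}, but
that calculation is limited to de Sitter space. A momentum cutoff in an expanding
universe, with the Minkowski value subtracted, gives terms of order $\Mp^2H^2$
\cite{Maggiore}, and these contain no event horizon. Nastase \cite{Nastase} argued
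that (\ref{hde}) follows from a minimum length. He replaced the side $L$ of a box
by $L+\alpha/(\Mp^2L)$ in its vacuum energy, kept the change to first order, and
then chose $L=R_h$ because it gives the desired cosmology. In the phenomenological
literature $L$ remains a choice, and general functions of both horizons have been
allowed \cite{NO}.

The third input is tied to inflation. If $\rde$ is comparable to the inflaton
density when inflation starts, some 60 e-folds dilute it to its present value
\cite{Li}. This was made quantitative in \cite{LKL}, where $N_e\simeq65$ was found
by assuming a natural initial value for $HR_h$, and the joint evolution with the
inflaton was studied in \cite{CLW}, with the initial value taken from present data.
In \cite{Nastase} the initial condition was promoted to a physical principle, giving
$N_e\simeq60+\ln(T_i/10^{14}\,{\rm GeV})$ for an inflationary temperature $T_i$. In
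none of these works does it follow from the model.

In this letter we keep the two physical ideas of \cite{Nastase}, a minimum length
and the subtraction of the flat space energy. We replace the two substitutions made
for $L$ by one assumption about how frequencies are defined. The mode sum can then be
done exactly, for any scale factor and any profile of the ultraviolet cutoff. It gives
(\ref{hde}) with
\be
\frac1L=\frac1{R_h}+\frac1{R_p}\;,\label{cutoff}
\ee
and a formula for $c$. We then show that (\ref{cutoff}) bounds the initial
condition, so that the second principle of \cite{Nastase} is no longer needed. The
e-fold relation becomes a two-sided inequality, which includes the backreaction of
the dark energy and allows arbitrary reheating.

The conformal geometry that we use is known \cite{CD,HL,MR,CHM}, and so is the
spectrum on hyperbolic space \cite{CH}. To our knowledge, the derivation of
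(\ref{hde}) and (\ref{cutoff}) from them is new, as are the resulting bounds.

\section{Cosmological constant}

Our first assumption specifies the effect of a minimum length $\ell$.

{\em (i) A mode of proper frequency $\omega$ contributes $\pm\frac12\omega
f(\ell\omega)$ to the vacuum energy, with the upper sign for bosons. The function
$f$ is the same for all fields, is bounded, and satisfies $f(0)=1$ and
$\int_0^\infty z^3|f(z)|dz<\infty$.}

This covers a sharp cutoff, a modified dispersion relation that suppresses
the high modes, and a modified density of states. For instance, the generalized
uncertainty relation coming from $[x_i,p_j]=i\delta_{ij}(1+\ell^2p^2)$ \cite{KMM}
gives \cite{CMOT}
\be
f(z)=(1+z^2)^{-3}\;,\label{gup}
\ee
and the parameter of \cite{Nastase} is $\alpha=\ell^2\Mp^2$. Our second assumption
is the Casimir-like principle of \cite{Nastase}, in the following form.

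{\em (ii) Only the difference between the vacuum energy density and its value in
infinite Minkowski space gravitates.}

We first note that these two assumptions do not give (\ref{hde}) in a periodic box.
Let $f$ be smooth, with $f^{(j)}=O(z^{-5-j})$ for $j\le3$, as it is for
(\ref{gup}). By Poisson summation, the subtracted density of one bosonic
polarization in a box of side $L$ is
\be
\Delta\rho=\frac12\sum_{\vec m\in\mathbb Z^3\setminus\{0\}}\tilde F(L|\vec m|)\;,\qquad
\tilde F(r)=\frac1{2\pi^2r}\int_0^\infty dk\,k^2f(\ell k)\sin kr\;.
\ee
Three integrations by parts give
\be
|\tilde F(r)|\le\frac{1}{2\pi^2r^4}\left(2+\int_0^\infty|(z^2f)'''|\,dz\right).
\ee
Since $\sum|\vec m|^{-4}$ converges, $|\Delta\rho|\le{\rm const}/L^4$ uniformly in
$\ell$. This is the usual Casimir scaling. The $1/L^2$ term of \cite{Nastase} is
therefore not the result of a smooth modification of the mode sum in a box, and we
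must look for it in the geometry of the universe itself.

Consider a comoving observer at $r=0$ in
\be
ds^2=-dt^2+a^2d\vec x^{\,2}=a^2(-d\eta^2+dr^2+r^2d\Omega^2)\;,\qquad
\eta_i<\eta<\eta_f\;,
\ee
where $\eta_i$ and $\eta_f$ are the two ends of the expansion and may be infinite.
The horizons are
\be
R_p=ap\;,\quad p=\eta-\eta_i\;;\qquad R_h=aq\;,\quad q=\eta_f-\eta\;.
\ee
We take free massless fields: $N_0$ conformally coupled real scalars, $N_{1/2}$ Weyl
fermions and $N_1$ gauge bosons. A field of spin $s$ has $g_s$ states, with $g_0=1$
and $g_{1/2}=g_1=2$. Let $\Phi$ denote $\phi$, $\psi_A$ or the electric field $E_i$,
rescaled to Minkowski space. It has conformal weight $s+1$. In the conformal vacuum
its two-point function on the worldline, summed over components, is
\be
W_s=\frac12\int_0^\infty dk\,k^{2s-1}\,\frac{g_sk^2}{2\pi^2}\,e^{-ik(\eta-\eta')}
=\frac{g_s}{4\pi^2}\,\frac{\Gamma(2s+2)}{[i(\eta-\eta'-i0)]^{2s+2}}\;.\label{W}
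\ee
Here $g_sk^2/2\pi^2$ is the density of modes, and $k^{2s-1}/2$ comes from canonical
normalization.

Assumption (i) refers to frequencies, so we have to say which time they are conjugate
to. A clock $\tau$ is a smooth function $\eta=h(\tau)$ with $h'>0$, and the field
measured in its units is $(h')^{s+1}\Phi$. Fluctuations have definite frequencies only
if they are stationary, and a Fourier decomposition involves all values of $\tau$. We
require that it use the observer's actual history, no more and no less.

{\em (iii) The vacuum energy at an event is that of the comoving observer through
it. Its frequencies refer to a clock $\tau$ for which the vacuum two-point functions
depend only on $\tau-\tau'$, and which runs from $-\infty$ to $+\infty$ over the
observer's history. They are converted to proper frequencies with the rate
$d\tau/dt$ at that event.}

This is a physical assumption, and it is the one through which global information
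enters. It mentions no horizon, and it leaves no freedom, as we now show. By (\ref{W}),
the two-point function in the time $\tau$ is proportional to a power of
\be
\frac{h'(\tau+\zeta/2)\,h'(\tau-\zeta/2)}{[h(\tau+\zeta/2)-h(\tau-\zeta/2)]^2}
=\frac1{\zeta^2}+\frac16\left[\frac{h'''}{h'}-\frac32\Big(\frac{h''}{h'}\Big)^2\right]
+O(\zeta^2)\;.
\ee
Stationarity requires the Schwarzian derivative in square brackets to be constant.
According to whether this constant is positive, zero or negative, $h$ is a M\"obius
transformation of $\tan\kappa\tau$, of $\tau$, or of $e^{\kappa\tau}$.

The first case is periodic, so it is not a clock. In the second case $h$ must be affine
in order to have no pole, and this happens only if $p=q=\infty$. In the third case we
rescale $\tau$ to set $\kappa=1$. The M\"obius transformation must map $(0,\infty)$ onto
$(\eta_i,\eta_f)$, so up to a shift of $\tau$
\be
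e^\tau=\frac pq\;,\qquad\text{and hence}\qquad
\frac{d\tau}{dt}=\frac1{R_p}+\frac1{R_h}\equiv\frac1L\;.\label{clock}
\ee
If one of $p,q$ is infinite, it is left out of the first formula and drops out of the
second. If both are infinite, the modes are those of Minkowski space, which corresponds
to $L=\infty$.

Conversely, M\"obius invariance gives for the clock (\ref{clock})
\be
\frac{h'(\tau)h'(\tau')}{[h(\tau)-h(\tau')]^2}=\frac1{4\sinh^2\frac{\tau-\tau'}2}\;,
\label{mob}
\ee
so it is indeed stationary. Thus {\em the clock exists and is unique up to an affine
change}, which does not affect proper frequencies. It is the thermal time of the
observer's causal diamond \cite{HL,MR}. In the expanding patch of de Sitter space it is
the static time, with $L=1/H$.

Next we count the modes. Define coordinates by $\eta\pm r=h(\tau\pm\chi)$. They cover
the region $r<\min(p,q)$, whose events can both receive signals from the observer and
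send signals back. By (\ref{mob}) we have $r^2=h'(\tau+\chi)h'(\tau-\chi)\sinh^2\chi$,
so
\be
ds^2=a^2h'(\tau+\chi)h'(\tau-\chi)\left[-d\tau^2+d\chi^2+\sinh^2\chi\,d\Omega^2\right].
\label{H3}
\ee
The region is conformal to the static space $\mathbb R\times H^3$ \cite{CD,CHM}, and on
the worldline the conformal factor is $(ah')^2=L^2$.

Let $n_s(\nu)$ be the number of modes per unit $\tau$-frequency and unit volume of
$H^3$. Expanding in these modes, the commutator on the worldline (the anticommutator
for $s=1/2$, lower sign) is
\be
\hat W_s(\tau)\mp\hat W_s(-\tau)=\frac12\int_0^\infty d\nu\,\nu^{2s-1}n_s(\nu)
\left(e^{-i\nu\tau}\mp e^{i\nu\tau}\right),\label{comm}
\ee
with the same normalization as in (\ref{W}). It is independent of the state, so we may
evaluate it in the conformal vacuum, where (\ref{W}) and (\ref{mob}) give
\be
\hat W_s(\tau)=\frac{g_s}{4\pi^2}\frac{\Gamma(2s+2)}{[2i\sinh\frac{\tau-i0}2]^{2s+2}}
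\equiv\int_{-\infty}^\infty d\nu\,\mu_s(\nu)e^{-i\nu\tau}\;.
\ee
To find $\mu_s$, we move the contour to $\tau=u-i\pi$, where the square bracket becomes
$2\cosh(u/2)$. The substitution $z=e^u$ then gives a beta function, and
\be
\mu_s(\nu)=\frac{g_s}{8\pi^3}\,e^{\pi\nu}\,|\Gamma(s+1+i\nu)|^2\;.\label{mu}
\ee
For $s=0,\frac12,1$ the last factor is, respectively,
\be
\frac{\pi\nu}{\sinh\pi\nu}\;,\qquad\frac{\pi(\nu^2+\frac14)}{\cosh\pi\nu}\;,\qquad
\frac{\pi\nu(\nu^2+1)}{\sinh\pi\nu}\;.
\ee
Equation (\ref{comm}) says that $\mu_s(\nu)\mp\mu_s(-\nu)=\frac12\nu^{2s-1}n_s(\nu)$.
In all three cases we find $n_s(\nu)=g_s(\nu^2+s^2)/2\pi^2$, the known Plancherel
density of $H^3$ (see \cite{CH} for integer spin). At the observer, the proper frequency
is $\omega=\nu/L$ and proper volumes carry a factor $L^3$. The density of modes is
therefore
\be
n_s(\omega)=\frac{g_s}{2\pi^2}\left(\omega^2+\frac{s^2}{L^2}\right).\label{dos}
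\ee

The first term in (\ref{dos}) is that of Minkowski space, and it is removed by (ii).
The second, weighted according to (i), leaves
\be
\rde=\sum_{\rm fields}(-1)^{2s}\frac{g_ss^2}{4\pi^2L^2}\int_0^\infty d\omega\,\omega
f(\ell\omega)=\frac{4N_1-N_{1/2}}{8\pi^2\ell^2L^2}\int_0^\infty dz\,zf(z)\;.
\ee
This is the same for all comoving observers at a given $t$. We have obtained our first
result: {\em under assumptions (i)--(iii), in any flat FLRW universe and for any $f$,
the zero-point energy density is exactly}
\be
\boxed{\;\rde=3c^2\Mp^2\left(\frac1{R_h}+\frac1{R_p}\right)^2,\qquad
c^2=\frac{4N_1-N_{1/2}}{3\pi}\,\frac{G}{\ell^2}\int_0^\infty dz\,zf(z)\;.\;}
\label{main}
\ee

No expansion in $\ell/L$ was made. The conformal vacuum also populates the modes, at
temperature $1/(2\pi L)$, since $\mu_s(\nu)=e^{2\pi\nu}\mu_s(-\nu)$. As $f$ is bounded,
this adds a density $O(L^{-4})$. We neglect it, together with the terms of fourth order
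in the expansion rate that come from the trace anomaly.

The dependence on the horizons in (\ref{main}) is universal, while $c$ depends on the
microscopic theory. For (\ref{gup}) the integral is $1/4$, so
\be
c^2=\frac{(4N_1-N_{1/2})\,G}{12\pi\ell^2}\;.
\ee
For $f\ge0$ the energy is positive precisely when $4N_1>N_{1/2}$. The Standard Model has
$4N_1-N_{1/2}=48-45=3$, and $c=1$ then corresponds to $\ell\simeq0.28\sqrt G$. Three
right-handed neutrinos would cancel the effect. Minimal $SU(5)$ has $4N_1-N_{1/2}=51$,
and $c=1$ corresponds to $\ell\simeq1.16\sqrt G$. The same combination of fields is
familiar from the induced Newton constant \cite{Visser}.

These numbers are only indicative, since they treat the fields as free at the scale
$1/\ell$. Also, we have not included fields that are not conformal, in particular the
graviton, because the argument for a stationary clock does not apply to them in a
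general FLRW background. From now on we treat $c>0$ as a parameter of order one.

\section{Holographic dark energy cosmology}

Let $\rho>0$ be the density of everything other than the dark energy, including the
inflaton. We take it to be separately conserved, with equation of state $w$. As usual
in this class of models, the pressure of the dark energy is fixed by its own
conservation. The Friedmann equation is
\be
H^2=\frac{\rho}{3\Mp^2}+\frac{c^2}{L^2}\;.\label{fried}
\ee
We use $x=\ln a$ as time, and define
\be
\lambda=\frac La\;,\qquad\sigma=a\sqrt{\frac\rho{3\Mp^2}}\;,\qquad
y=\frac{HL}c=\frac1{\sqrt{\Ode}}\;,\qquad v=\frac{R_p-R_h}{R_p+R_h}=\tanh\frac\tau2\;.
\ee
Then (\ref{fried}) reads
\be
y^2-1=\frac\rho\rde=\frac{\sigma^2\lambda^2}{c^2}\;.\label{y}
\ee
Differentiating $\lambda=pq/(p+q)$ and $v=(p-q)/(p+q)$, with $dp=-dq=\lambda\,dx/(cy)$,
and using $d\ln\sigma/dx=-(1+3w)/2$, we find
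\be
\frac{d\ln\lambda}{dx}=-\frac v{cy}\;,\qquad
\frac{dv}{dx}=\frac{1-v^2}{2cy}\;,\qquad
\frac{d\ln(y^2-1)}{dx}=-(1+3w)-\frac{2v}{cy}\;.\label{ode}
\ee
The equation of state of the dark energy follows from $\rde\propto(a\lambda)^{-2}$,
\be
w_{\rm de}=-\frac13-\frac{2v}{3c}\sqrt{\Ode}\;.\label{wde}
\ee
The invariant line $v=1$ is Li's model, and $v=-1$ is the particle horizon model. All
other solutions have increasing $v$.

The equations (\ref{ode}) are local, so we must check that their solutions reproduce the
true horizons. For the event horizon cutoff this was discussed in \cite{KLL,LM}, and for
its generalizations in \cite{KPSP}. Take $\rho(x)$ as given, and any initial data with
$\lambda>0$ and $|v|<1$. Since $|d\ln\lambda/dx|\le1/c$ and $d\tau/dx=1/(cy)\le1/c$, the
solution exists for all $x$. The quantity $D=4\lambda/(1-v^2)$ is conserved, and the
functions $D(1\pm v)/2$ have derivatives $\pm1/(aH)$. They are therefore equal to $p$
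and $q$ if and only if $\tau\to\pm\infty$ as $x\to\pm\infty$. By $d\tau/dx=1/(cy)$, it is
enough for this that $y$ stay bounded at both ends.

Now $\lambda\le D/4$, so by (\ref{y}) $y$ is bounded whenever $\sigma$ is. This is the case
in the future if $w\ge-1/3$ at late times, and in the past if $w\le-1/3$ at early times.
If the universe instead begins with a constant $w>-1/3$, consider the region $v<0$,
$cy<2|v|/(1+3w)$. It is not empty for $c<2/(1+3w)$. Both $y$ and $v$ increase with $x$
there, so a solution in this region stays in it towards the past, and $y$ is again
bounded.

In these cases, then, the local solutions are self-consistent. {\em If $w\ge-1/3$ at late
times, every solution with $|v|<1$ has an event horizon and tends to Li's model, $v\to1$.}
The choice $L=R_h$ is thus selected by the evolution.

We come to the initial condition for inflation. Since $aH\ge\sigma$, we have
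\be
\lambda\le p\le\int_{-\infty}^x\frac{dx'}{\sigma(x')}\equiv\frac{K(x)}{\sigma(x)}\;.
\ee
The number $K$ depends only on the earlier history of $\rho$. Substituting in (\ref{y})
gives
\be
\Ode\ge\frac{c^2}{c^2+K^2}\;.\label{onset}
\ee
If $w\ge w_p>-1/3$ up to the time $x$, then $\sigma(x')\ge\sigma(x)e^{(1+3w_p)(x-x')/2}$,
and so $K\le2/(1+3w_p)$. In particular $K\le2$ for any matter of non-negative pressure. A
gradual transition to inflation changes this only mildly. Indeed
$dK/dx=1-(1+3w)K/2\le1+K$ for $w\ge-1$, so a transition lasting $\Delta x$ multiplies $1+K$
by at most $e^{\Delta x}$.

Therefore {\em the dark energy cannot be negligible when inflation starts}. The reason is
that the particle horizon is then no larger than about a Hubble radius. There is no such
bound for $L=R_h$, where $\Ode$ can start arbitrarily small, and this is why an extra
assumption was needed in \cite{Li,LKL,Nastase}.

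To turn (\ref{onset}) into a statement about the present epoch, we divide the later
evolution into three stages.
\begin{itemize}
\item From the onset of inflation $x_s$ up to some $x_1$, we assume
$\frac32(1+w)\le\epsilon<1$. We set $\gamma=c(1-\epsilon)$ and $K=K(x_s)$. We also allow
$x_s=-\infty$, with no earlier phase, in which case we set $K=0$.
\item From $x_1$ to $x_2$, $w$ is arbitrary. This stage contains the end of inflation
$x_e$, reheating and any phase transitions. It enters only through
$\theta=c^{-1}\int_{x_1}^{x_2}\sqrt{\Ode}\,dx$, which is negligible when the dark energy
is. For example, $\Ode<10^{-10}$ for 100 e-folds gives $\theta<10^{-3}/c$.
\item After $x_2$ we assume $w\ge0$. We let $x_0$ be the first time at which $\Ode$ has
grown back to a given value $1/y_0^2$.
\end{itemize}

The dark energy may itself dominate at first, so we need to say when inflation proper
begins. Choose a threshold $y_*>\max(1,1/\gamma)$, with $y(x_1)>y_*$. Let $x_b$ be the
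first time in the first stage at which $\Ode\le1/y_*^2$, and define $N_e=x_e-x_b$. For
$y\ge y_*$, (\ref{ode}) gives
\be
\frac{d\ln(y^2-1)}{dx}\ge\frac2c\left(\gamma-\frac1{y_*}\right)>0\;.\label{grow}
\ee
So $y$ increases from $x_b$ to $x_1$, and $x_b$ is finite even if $x_s=-\infty$. Either
$y_b=y_*$, or else $x_b=x_s$ and (\ref{onset}) applies. In both cases
\be
y_*\le y_b\le y_K\equiv\max\left(y_*,\sqrt{1+K^2/c^2}\right).\label{yb}
\ee

From $\rde\propto(a\lambda)^{-2}$ and $\rho_b=(y_b^2-1)\rho_{{\rm de},b}$ we have the
identity
\be
\frac{\rho_{{\rm de},0}}{\rho_b}=\left(\frac{a_e}{a_0}\right)^2e^{-2N_e+2\delta}\;,\qquad
\delta\equiv\ln\frac{\lambda_b}{\lambda_0}-\frac12\ln(y_b^2-1)\;.\label{ratio}
\ee
It remains to bound $\delta$. For this we need the integral
\be
I(k,y)=\int_y^\infty\frac{u\,du}{(u^2-1)(ku-1)}
=\frac{\ln(y+1)}{2(k+1)}-\frac{\ln(y-1)}{2(k-1)}+\frac{\ln(y-1/k)}{k^2-1}\;,
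\label{I}
\ee
defined for $y>1$ and either $ky>1$ or $k<0$. It has the sign of $k$, and its limiting
values at $k=\pm1$ are
\be
I(\pm1,y)=\pm\frac14\ln\frac{y+1}{y-1}\pm\frac1{2(y\mp1)}\;.
\ee

In the first stage, $y$ is monotonic by (\ref{grow}), so we can use it as the time
variable. Let $A=-c(1+3w)/2$, so that $A\ge\gamma$. Dividing the first equation in
(\ref{ode}) by the third, and using $|v|\le1$, we get
\be
-\frac1{2(\gamma y+1)}\le-\frac{d\ln\lambda}{d\ln(y^2-1)}=\frac v{2(Ay-v)}
\le\frac1{2(\gamma y-1)}\;.
\ee
We integrate from $y_b$ to $y(x_1)$. Extending the range to infinity only weakens both
inequalities, so
\be
I(-\gamma,y_b)\le\ln\frac{\lambda_b}{\lambda_1}\le I(\gamma,y_b)\;.\label{st1}
\ee

In the second stage, the first equation in (\ref{ode}) gives directly
$|\ln(\lambda_1/\lambda_2)|\le\theta$.

In the third stage, suppose first that $cy_0>2$. Then $y$ decreases until it reaches $y_0$,
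whatever the value of $v$, and
\be
-\frac1{cy-2}\le\frac{d\ln\lambda}{d\ln(y^2-1)}=\frac v{(1+3w)cy+2v}\le\frac1{cy+2}\;.
\label{late}
\ee
Integrating as before,
\be
-I(c/2,y_0)\le\ln\frac{\lambda_2}{\lambda_0}\le-I(-c/2,y_0)\;.\label{st3}
\ee
Suppose instead that $v(x_2)\ge0$. Then $v\ge0$ at all later times, $y$ decreases for every
$y_0>1$, and the lower bounds in (\ref{late}) and (\ref{st3}) can be replaced by zero.

Finally, the functions $I(\pm\gamma,y)-\frac12\ln(y^2-1)$ have derivative
$-\frac y{y^2-1}\big[1+\frac1{\pm\gamma y-1}\big]$, which is negative for both signs. We may
therefore use (\ref{yb}) to eliminate $y_b$. Adding the three stages gives our second result:
{\em for every self-consistent solution with the history described above, and $cy_0>2$,}
\be
\boxed{\;N_e=\ln\frac{a_e}{a_0}+\frac12\ln\frac{\rho_b}{\rho_{{\rm de},0}}+\delta\;,\qquad
\delta_--\theta\le\delta\le\delta_++\theta\;,\;}\label{Ne}
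\ee
{\em where}
\begin{align}
\delta_+&=I(\gamma,y_*)-\tfrac12\ln(y_*^2-1)-I(-c/2,y_0)\;,\nonumber\\
\delta_-&=I(-\gamma,y_K)-\tfrac12\ln(y_K^2-1)-I(c/2,y_0)\;.\label{dpm}
\end{align}
{\em If $v(x_2)\ge0$, this holds for all $y_0>1$, with the last term of $\delta_-$ omitted.}

No initial value of the dark energy appears in $\delta_\pm$. Given $N_e$, $\rho_b$ and the
thermal history, (\ref{Ne}) fixes when the dark energy becomes important again, and its
density at that time, up to a bounded factor.

The constant $\delta_+$ cannot be lowered. It is approached for $v=1$, with
$\frac32(1+w)=\epsilon$ in the first stage, dust in the third, and $y(x_1),y(x_2)\to\infty$.
The condition $\gamma y_*>1$ cannot be dropped either. For $\gamma<1$ and constant $w$,
(\ref{ode}) has a fixed point at $v=1$, $y=1/\gamma$, near which a solution can spend
arbitrarily many e-folds. Note also that (\ref{Ne}) does not limit any accelerated
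expansion before $x_b$.

To apply (\ref{Ne}) with $x_0$ the present time, we need $v(x_2)\ge0$, and this can be checked
from present quantities alone. For $w\ge0$ we have
$\eta_0-\eta_2\le\int_{x_2}^{x_0}dx/\sigma\le2/\sigma_0$. Using $dv/d\eta=2/D$,
$D=4\lambda_0/(1-v_0^2)$ and (\ref{y}), we obtain
\be
v(x_2)\ge v_0-\frac{1-v_0^2}{c\sqrt{y_0^2-1}}\;.
\ee
Take $\Omega_{{\rm de},0}=0.7$. By (\ref{wde}), the right-hand side is positive if
$w_{{\rm de},0}\le-0.74$ for $c=1$, and if $w_{{\rm de},0}\le-0.97$ for $c=0.7$. For comparison,
Li's model has $w_{{\rm de},0}=-0.89$ and $-1.13$ in the two cases.

Now choose $y_*=2$, so that we count the e-folds in which the inflaton carries at least three
quarters of the energy. With $K\le2$, and neglecting $\epsilon$ and $\theta$, (\ref{I}) and
(\ref{dpm}) give
\be
-1.1<\delta<1.6\quad(c=1)\;,\qquad\qquad-1.5<\delta<2.5\quad(c=0.7)\;.
\ee
Reheating enters (\ref{Ne}) only through $a_e/a_0$. If it is instantaneous and entropy is
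conserved afterwards, then $a_e/a_0=(3.91/g_*)^{1/3}T_0/T_e$ and $\rho_e=\pi^2g_*T_e^4/30$. With
$g_*=106.75$, $T_0=2.35\times10^{-13}$\,GeV and $\rho_{{\rm de},0}=2.6\times10^{-47}\,{\rm GeV}^4$,
we find
\be
N_e=61.2+\ln\frac{\rho_e^{1/4}}{10^{16}\,{\rm GeV}}+\frac12\ln\frac{\rho_b}{\rho_e}+\delta\;.
\ee
For $c=1$ and a flat potential at $10^{16}$\,GeV, this means $60.0<N_e<62.8$. The corresponding
estimates in \cite{LKL,Nastase} are close to 65. They rest on an assumed initial condition and
carry no error bound.

\section{Conclusions}

We have derived holographic dark energy from a mode sum with a minimum length, for conformal
fields in an arbitrary flat FLRW universe. Requiring the vacuum to be stationary over an
observer's history fixes the observer's clock. The density of modes then differs from the flat
one by a single term proportional to $s^2/L^2$. This gives both the infrared scale,
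$1/L=1/R_h+1/R_p$, and the coefficient $c^2\propto4N_1-N_{1/2}$. At late times the event horizon
dominates and Li's model is recovered. At early times the particle horizon keeps the dark energy
from being negligible, and the relation between the inflationary and present energy densities
follows, with the bounds (\ref{Ne}).

The results are conditional on assumptions (i)--(iii), which we have not derived from a complete
theory of quantum gravity. In particular, the removal of the $\Mp^4$ term is assumed, as it is in
\cite{Nastase}, and $N_e$ itself is related to the dark energy but not predicted. The contribution
of the graviton and the treatment of perturbations remain open. We have also made no fit to data.
The event horizon model fits the combination of CMB and late time data worse than $\Lambda$CDM
(see the discussion in \cite{KPSP}), and the effect of the new parameter $v_0$ in (\ref{wde}) on
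that comparison is still to be determined.

\end{document}
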